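# The exact number of axioms of a congruence-modular equational theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malbos–Mimram and Ikebuchi gave homological lower bounds for the number of axioms of an equational theory. We determine this number exactly for every finitely based congruence-modular theory, in every signature. This includes all finitely based theories of groups, rings, modules, quasigroups and lattices, with arbitrary additional operations. The answer is the number of generators of an explicit relation module, except that at least one axiom is always needed, and at least two if the theory has no basis of absorption laws. We also show that congruence modularity is the exact limit of such a result: under any idempotent strong Mal'cev condition that does not imply it, the gap is unbounded.

## 1. Introduction

Let $V$ be a variety in a one-sorted signature $\Sigma$, and let $\mu(V)$ be the least number of identities that define it.

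### Previous results

The value of $\mu$ was known for several particular families.

- Higman and Neumann [6] showed that $\mu=1$ for every finitely based variety of groups, with division as the only operation.
- Tarski [18] and Green determined $\mu$ for theories of groups and of rings, in any signature. McNulty [12] gives the proofs.
- Padmanabhan [13] and McKenzie [11] determined $\mu$ for varieties of lattices. See [14] for varieties with a majority term.
- Padmanabhan and Quackenbush [15] used Mal'cev conditions to find small bases of congruence-distributive varieties. In particular, $\mu=1$ for every finitely based variety that is both congruence-distributive and congruence-permutable.

General lower bounds come from homology. Extending work of Squier [16], Malbos and Mimram [10] bounded $\mu$ using the second homology group of the theory. Ikebuchi [7] improved this to $\mu\ge \#R-e(R)$, where $R$ is a complete rewriting system whose degree is zero or prime, and $e(R)$ is read off from the critical pairs. The method has since been extended to higher-order theories [8] and to higher dimensions [9].

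These bounds do not say when a basis of the predicted size exists. For presentations of groups, the analogous bound is not always attained [17].

### New results

Write $s\approx t$ if the identity $s=t$ holds in $V$. For each $r$-ary symbol $f\in\Sigma$, take noncommuting indeterminates $f_1,\dots,f_r$. Define Fox-type derivatives of terms by
$$\partial_xx=1,\qquad \partial_xy=0\ \ (y\ne x),\qquad \partial_xf(t_1,\dots,t_r)=\sum_i f_i\,\partial_xt_i,$$
and put
$$\Lambda=\mathbb Z\langle f_i\rangle\big/\big(\partial_xs-\partial_xt:\ s\approx t,\ x\text{ a variable}\big).$$
By the chain rule, it suffices to let $s=t$ range over a basis of $V$. A left $\Lambda$-module is the same as an abelian group that belongs to $V$ under operations of the form $f(a_1,\dots,a_r)=\sum f_ia_i$.

The **relation module** $M$ is the left $\Lambda$-module with a generator $[s,t]$ for each pair $s\approx t$, subject to the following relations.

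- **(M1)** $[s,t]+[t,u]=[s,u]$.
- **(M2)** $[s\sigma,t\sigma]=[s,t]$ for every substitution $\sigma$.
- **(M3)** $[f(\dots,s,\dots),f(\dots,t,\dots)]=f_i[s,t]$, where only the $i$-th argument changes.

Let $h(V)$ be the least number of generators of $M$. Ikebuchi's bound is the number of generators of the quotient of $M$ obtained by setting every $f_i=1$ (Section 7.1).

An **absorption law** is an identity $t=x$ with $x$ a variable. Call $V$ **absorption-based** if it has a basis of absorption laws.

**Theorem A.** *Let $V$ be a finitely based congruence-modular variety. Then*
$$\mu(V)=\begin{cases}\max\{h(V),1\}&\text{if $V$ is absorption-based,}\\ \max\{h(V),2\}&\text{otherwise.}\end{cases}$$

Suppose $V$ has a Mal'cev term, that is, a term $p$ with $p(x,y,y)\approx x\approx p(y,y,x)$. Modulo these two laws, $s=t$ is equivalent to $p(s,t,z)=z$ with $z$ a new variable. Hence **$\mu=\max\{h,1\}$ for every finitely based variety with a Mal'cev term.**

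Say that $V$ *realizes* a variety $U$ if some terms of $V$ satisfy the identities of $U$. Call $U$ *idempotent* if it satisfies $f(x,\dots,x)=x$ for every symbol $f$.

**Theorem B.** *Let $U$ be a finitely based idempotent variety. The following are equivalent.*

1. *$U$ is congruence-modular.*
2. *$\mu(V)\le\max\{h(V),2\}$ for every finitely based $V$ realizing $U$.*
3. *On finitely based varieties realizing $U$, $\mu$ is bounded by some function of $h$.*

Section 7 shows how to evaluate the formula of Theorem A. In particular:

- $M$ is presented by the critical pairs of any complete rewriting system.
- There are closed formulas covering groups, loops and nonassociative rings in any finite signature.
- For a finitely based finite algebra of finite signature with a Mal'cev term, $\mu$ is computable from the operation tables alone.

The main work is the upper bound in Theorem A. One palindromic identity forces any finite list of absorption terms to act as permutations. If all absorption terms act in this way, and certain linking identities hold, the permutations form an abelian group that is a quotient of $M$. Then $h$ identities suffice to make this group trivial. Finally, all the auxiliary conditions can be merged into one or two of those identities.

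**Notation.** Algebras are nonempty. We write $s\equiv t$ if the terms are identical. A *unary* term has no variable other than $x$, and we compose unary terms by juxtaposition. The *diagonal* $\hat t$ of a term $t$ is obtained by replacing every variable by $x$. An *absorption term* is a term $t(x,\bar y)\approx x$, and the variables $\bar y$ are its *parameters*.

## 2. The lower bound

Let $N$ be an abelian group with arbitrary endomorphisms $f_i$. A *cocycle* is a function $c$ from the pairs $s\approx t$ to $N$ that satisfies (M1)–(M3). By (M1), $c(t,t)=0$ and $c(t,s)=-c(s,t)$. Changing one occurrence at a time gives
$$c\big(q(s_1,\dots,s_r),\,q(t_1,\dots,t_r)\big)=\sum_i\partial_{x_i}q\cdot c(s_i,t_i)\tag{1}$$
for every term $q(x_1,\dots,x_r)$ and all pairs $s_i\approx t_i$.

**Lemma 2.1.** *Every cocycle $c$ induces an additive map $M\to N$, $[s,t]\mapsto c(s,t)$, that commutes with all $f_i$.*

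*Proof.* The subgroup $N_0$ generated by the values of $c$ is closed under the $f_i$. It suffices to show that $N_0$ is a $\Lambda$-module. Let $s\approx t$ and $a\approx b$, and write $s(a)$ for $s$ with $a$ substituted for $x$. By (M1) and (M2),
$$c(s(a),s(b))=c(s,t)+c(t(a),t(b))+c(t,s)=c(t(a),t(b)).$$
By (1), $(\partial_xs-\partial_xt)\,c(a,b)=0$. ∎

**Lemma 2.2.** *The classes of the identities in any basis generate $M$. Thus $\mu(V)\ge h(V)$ for every variety $V$.*

*Proof.* By (M1)–(M3), the identities of $V$ whose classes lie in a given submodule are closed under the rules of equational deduction. ∎

## 3. Gumm terms

Gumm [5] proved that $V$ is congruence-modular if and only if there are ternary terms $j_0,\dots,j_n,\ j_{n+1}=p$ and variables $\ell_0,\dots,\ell_n\in\{x,z\}$, with $\ell_n=z$, such that
$$j_0(x,y,z)\approx x,\qquad j_i(x,y,x)\approx x\quad(i\le n),\qquad p(y,y,x)\approx x,\tag{2}$$
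$$j_i(x,\ell_i,z)\approx j_{i+1}(x,\ell_i,z)\qquad(i\le n).\tag{3}$$
We call the identities (3) the **links**. In Sections 3–5, $V$ is congruence-modular.

**Lemma 3.1.** *We have $\mu(V)\ge1$. If $\mu(V)=1$, then $V$ is absorption-based.*

*Proof.* It suffices to show that every basis contains an identity with a variable as one side. If some basis did not, each variable would be $\approx$-equivalent only to itself. All Gumm terms would then be variables. By (2), $j_0\equiv x$, $p\equiv z$, and no $j_i$ is $y$. The links would give $x\equiv z$, which is false. ∎

**Lemma 3.2.** *Every element of $M$ has the form $[u,x]$ for a unary absorption term $u$. Every element of $\Lambda$ has the form $\partial_xt$ for a term $t(x,y)$.*

*Proof.* In $\Lambda$, (2) gives $\partial_xj_0=1$ and $\partial_yj_i=0$ for $i\le n$. The links then give $\partial_xj_i=1$ for all $i\le n+1$. Since $p(y,y,x)\approx x$, the three derivatives of $p$ are $1,-1,1$.

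By (1), $[s,t]+[s',t']=[p(s,x,s'),p(t,x,t')]$. Together with (M1) and (M3), this shows that every element of $M$ is a single class $[s,t]$. By (M2), we may take $s,t$ unary.

Given $m\in M$, write $m-[p(y,y,x),x]=[s,t]$ in this way. Then
$$[p(s,t,x),x]=[p(s,t,x),p(t,t,x)]+[p(t,t,x),x]=[s,t]+[p(y,y,x),x]=m.$$

For the second assertion, the elements $\partial_xt(x,y)$ include $0$, $1$ and all $f_i$. They are closed under multiplication, by substituting for $x$, and under $(a,b,c)\mapsto a-b+c$, by applying $p$. So they exhaust $\Lambda$. ∎

**Lemma 3.3.** *The Gumm terms can be chosen so that they all have the same diagonal $L$. If $V$ is absorption-based, they can moreover be chosen so that the two sides of each link are identical terms.*

*Proof.* Every $\hat j_i$ is $\approx x$. For the first assertion, replace $j_i$ by the equivalent term
$$\hat j_0\cdots\hat j_{i-1}\,j_i(w_ix,w_iy,w_iz),\qquad w_i=\hat j_{i+1}\cdots\hat j_{n+1}.$$
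Its diagonal is $\hat j_0\cdots\hat j_{n+1}$, which does not depend on $i$.

Now let $V$ be absorption-based. An *expansion* $s\to s'$ replaces one occurrence of a subterm $u$ by $t(u,\bar v)$, where $t$ is an absorption term and $\bar v$ are arbitrary terms. The equivalence relation generated by $\to$ is $\approx$.

*Expansion is confluent.* We use the Tait–Martin-Löf method. Define $\Rightarrow$ inductively by three rules:

- $v\Rightarrow v$ for every variable $v$;
- $f(\bar s)\Rightarrow f(\bar s')$ if $s_i\Rightarrow s_i'$ for all $i$;
- $s\Rightarrow t(s',\bar v)$ if $s\Rightarrow s'$ and $t$ is an absorption term.

This relation is reflexive and lies between $\to$ and $\to^*$. Suppose $s\Rightarrow a$ and $s\Rightarrow b$. We find $d$ with $a\Rightarrow d$ and $b\Rightarrow d$, by induction on the total size of the two derivations.

If neither derivation ends with the third rule, argue componentwise. Otherwise, by symmetry, $a\equiv t(a',\bar v)$ with $s\Rightarrow a'$. Induction gives $d'$ with $a'\Rightarrow d'$ and $b\Rightarrow d'$, and $d=t(d',\bar v)$ works. Hence any two $\approx$-equivalent terms have a common iterated expansion.

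*Expansions lift.* Let $\sigma_i$ be the substitution $y\mapsto\ell_i$. Expansions are preserved by all substitutions. Conversely, suppose $j(x,y,z)\sigma_i\to^*r(x,z)$. Replacing all other variables by $x$, we may assume that every term in this sequence uses only $x,z$. Performing the same expansions at the same positions of $j$ gives $j\to^*j'(x,y,z)$ with $j'\sigma_i\equiv r$.

*Repairing the links.* Suppose that links $0,\dots,i-1$ already have identical sides. Choose a common iterated expansion, in the variables $x,z$, of $j_i\sigma_i$ and $j_{i+1}\sigma_i$. Lift it to $j_i\to^*j_i'$ and $j_{i+1}\to^*j_{i+1}'$. This makes the two sides of link $i$ identical. If $i>0$, then
$$j_{i-1}\sigma_{i-1}\equiv j_i\sigma_{i-1}\to^*j_i'\sigma_{i-1}.$$
Lifting this to $j_{i-1}\to^*j_{i-1}'$ restores link $i-1$. Continue down to $j_0$.

Each new term is $\approx$-equivalent to the old one, so (2) and (3) persist. Induction on $i$ makes the sides of every link identical, and then all the diagonals coincide. ∎

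From now on, fix Gumm terms as in Lemma 3.3. We will use the following immediate consequence of the links.

**Chain principle.** Let $A$ be an algebra satisfying the links, let $a,b\in A$, and let $\phi$ be a function on $A$. Suppose that $\phi(j_i(a,y,b))$ is independent of $y\in A$ for each $i\le n$. Then all these values equal $\phi(p(a,b,b))$.

## 4. Linearization

Let $A$ be a $\Sigma$-algebra, not necessarily in $V$. Call an absorption term $t(x,\bar y)$ **stable** in $A$ if the map $a\mapsto t(a,\bar b)$ is a permutation of $A$ that does not depend on $\bar b$. This permutation is then the one induced by $\hat t$. For each $t$, stability is expressed by a first-order sentence.

**Proposition 4.1.** *Let $u_1,\dots,u_k$ be unary absorption terms whose classes $[u_i,x]$ generate $M$. Suppose that $A$ satisfies the links and the identities $u_i=x$, and that every absorption term is stable in $A$. Then $A$ satisfies every absorption law of $V$.*

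*Proof.* Let $G$ be the monoid of permutations of $A$ induced by unary absorption terms. By stability, it suffices to prove that $G$ is trivial. We use the same letter for a unary absorption term and its permutation.

**Step 1: $G$ is a group, and we may assume that $A$ satisfies (2).**

Let $g$ be a unary absorption term. The terms $j_i(x,y,gx)$, $i\le n$, are absorption terms, so they are independent of $y$ in $A$. Also $j_0(a,b,c)=La$ in $A$. The chain principle gives
$$p(a,ga,ga)=La.$$
The absorption term $p(y,gy,x)$ induces some $g'\in G$, and this equation says that $g'g=L$.

Taking $g=LL$, we obtain a unary absorption term $K$ that induces $L^{-1}$. Replace every $j_i$, including $p$, by $Kj_i$. The new terms are Gumm terms of $V$, and $A$ still satisfies their links. Their common diagonal induces the identity, so $A$ satisfies (2) by stability. The argument above now gives $g'g=1$ for every $g$. Thus $G$ is a group.

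**Step 2: a $G$-valued function on identities.**

If $s\approx t$ and $z$ is a new variable, then $p(s,t,z)\approx z$. By stability, there is $c(s,t)\in G$ such that
$$c(s,t)(b)=p\big(s(\bar a),t(\bar a),b\big)\qquad\text{for all }\bar a,b\text{ in }A.\tag{4}$$
It follows that $c(s,t)$ depends only on the term operations $s^A,t^A$, that $c(t,t)=1$, and that
$$c(s\sigma,t\sigma)=c(s,t).\tag{5}$$

**Step 3: transport.** *Let $s\approx t$, and let the unary absorption term $g$ induce $c(s,t)$. Let $Q[\square]$ be a term such that $Q[s]$ is $\approx$-equivalent to a variable. Then $A$ satisfies $Q[s]=Q[gt]$.*

Take a new variable $y$. For $i\le n$ we have $j_i(s,y,t)\approx s$. So $Q[j_i(s,y,t)]$ is an absorption term with $y$ among its parameters, and it is independent of $y$ in $A$. By the chain principle and (4), $A$ satisfies
$$Q[s]=Q[j_0(s,y,t)]=Q[p(s,t,t)]=Q[gt].$$

**Step 4: transitivity.**

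Apply transport with $Q=\square$ to the pair $g_1x\approx g_2x$. This gives $c(g_1x,g_2x)=g_1g_2^{-1}$. In particular,
$$c(gx,x)=g.\tag{6}$$
Let $s\approx t\approx u$, and put $g_1=c(s,u)$ and $g_2=c(t,u)$. Two applications of transport show that $A$ satisfies $p(s,t,z)=p(g_1u,g_2u,z)$. By (5), $c(s,t)=g_1g_2^{-1}$. That is,
$$c(s,t)\,c(t,u)=c(s,u).\tag{7}$$

**Step 5: terms act on $G$ by homomorphisms.**

For a term $q(x_1,\dots,x_r)$, define $q^G:G^r\to G$ by
$$q^G(g_1,\dots,g_r)=c\big(q(g_1x_1,\dots,g_rx_r),\ q(x_1,\dots,x_r)\big).$$
To compute $q^G(g_1g_1',\dots,g_rg_r')$, apply (7) with middle term $q(g_1'x_1,\dots,g_r'x_r)$, and then use (5). The result is $q^G(\bar g)\,q^G(\bar g')$. So $q^G$ is a group homomorphism.

Let $s_i\approx t_i$ for each $i$. Transport each $s_i$ inside $p(q(\bar s),q(\bar t),z)$, and then use (5). This gives
$$c\big(q(\bar s),q(\bar t)\big)=q^G\big(c(s_1,t_1),\dots,c(s_r,t_r)\big).\tag{8}$$

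**Step 6: $G$ is abelian.**

By (4) and (6), $A$ satisfies $p(gx,x,x)=gx$. By (2), it satisfies $p(x,x,gx)=gx$. Identifying the variables in the definition of $p^G$, we get
$$p^G(g,1,1)=g=p^G(1,1,g).$$
The elements $(g,1,1)$ and $(1,1,g')$ commute in $G^3$, so their images $g$ and $g'$ commute. This is the Eckmann–Hilton argument.

**Step 7: $G$ is trivial.**

For $f\in\Sigma$, let $f_i$ act on $G$ by $g\mapsto f^G(1,\dots,g,\dots,1)$, with $g$ in place $i$. By (5), (7) and (8), $c$ is a cocycle. Lemma 2.1 gives a homomorphism $M\to G$ whose kernel is a submodule. By (6), it is surjective and sends $[u_i,x]$ to the permutation induced by $u_i$, which is $1$. These classes generate $M$, so $G$ is trivial. ∎

## 5. Proof of Theorem A

The next lemma merges finitely many stability conditions with one prescribed absorption law.

**Lemma 5.1.** *Let $T_1,\dots,T_m$ be absorption terms, one of which is $j_0$. Let $u$ be a unary absorption term. There is an absorption law $\alpha$ of $V$ such that:*

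1. *all the $T_i$ are stable in every model of $\alpha$;*
2. *$\alpha$ and the links together imply $u=x$.*

*Proof.* Define unary absorption terms
$$v=L^{n+1}\hat T_1\cdots\hat T_m,\qquad w=\hat T_m\cdots\hat T_1L^{n+1},\qquad g=u\,w\,v\,L,$$
and absorption terms
$$J_i=j_i(x,y,gx)\quad(i\le n),\qquad D=p(y,gy,x).$$
Let $\alpha$ be the identity
$$J_0\cdots J_n\;T_1\cdots T_m\;D\;T_m\cdots T_1\;J_n\cdots J_0\,(x)=x.$$
Here composition means substitution for $x$, and every occurrence of a factor receives its own new parameters. This identity holds in $V$.

(1) Suppose that a composite $R\,\Phi\,R$ is stable in an algebra, where the three factors have disjoint parameters. For any values of the parameters, the left copy of $R$ is surjective and the right copy is injective. So $R$ is bijective for all values of its parameters. Varying the parameters of one factor at a time and cancelling, we find that $\Phi$ is stable, and then that $R$ is stable.

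In a model of $\alpha$, the whole left side is stable. Removing the outer factors one pair at a time shows that all $J_i$, all $T_i$, and $D$ are stable.

(2) Consider a model of $\alpha$ and the links. As $j_0$ is stable, $L$ is a permutation and $j_0(a,b,c)=La$. As the $J_i$ are stable, the chain principle shows that every $J_i$ induces $L$, and that $p(a,ga,ga)=La$. As $D$ is stable, the last equation says that $Dg=L$.

The identity $\alpha$ now reads $vDw=1$, where $v$ and $w$ are permutations. Hence $g=D^{-1}L=wvL$. But $g=uwvL$ by definition, so $u=1$. ∎

The lower bounds in Theorem A are Lemmas 2.2 and 3.1. Note that $h(V)$ is finite by Lemma 2.2. We now prove the upper bounds.

### The absorption-based case

Put $k=\max\{h(V),1\}$. By Lemma 3.2, there are unary absorption terms $u_1,\dots,u_k$ whose classes $[u_i,x]$ generate $M$. Since $V$ is finitely based and absorption-based, it has a finite basis $E$ of absorption laws. By Lemma 3.3, the links hold in every $\Sigma$-algebra.

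By Proposition 4.1 and first-order compactness, there are absorption terms $T_1,\dots,T_m$ whose stability, together with the identities $u_i=x$, implies $E$. Add $j_0$ to this list, and take $\alpha$ from Lemma 5.1 with $u=u_1$. Then
$$\alpha,\qquad u_2=x,\quad\dots,\quad u_k=x$$
hold in $V$ and imply $E$. So $\mu(V)\le k$.

### The general case

Put $k=\max\{h(V),2\}$, and choose $u_1,\dots,u_k$ as before. Let $E$ be a finite basis of $V$ in which the variables $x,z$ do not occur. Define two finite sets of identities of $V$:

- $E_1$ consists of $j_0(x,y,z)=x$ and the laws $p(s,t,z)=z$, for $(s=t)\in E$.
- $E_2$ consists of the links and the identities $j_i(x,s,z)=j_i(x,t,z)$, for $(s=t)\in E$ and $i\le n$.

Their union is a basis of $V$. Indeed, in a model of $E_1\cup E_2$, let $a,b$ be the values of the two sides of an identity of $E$ under some assignment. Then $j_i(a,a,b)=j_i(a,b,b)$ for all $i\le n$. The links give $a=p(a,b,b)$, and $E_1$ gives $p(a,b,b)=b$.

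The set $E_1$ consists of absorption laws. By Proposition 4.1 and compactness, it follows from the links, the identities $u_i=x$, and the stability of finitely many terms $T_1,\dots,T_m$. Add $j_0$ and the terms $j_i(x,y,x)$, $i\le n$, to this list. Take $\alpha$ from Lemma 5.1 with $u=u_1$.

In every model of $\alpha$, the map $L$ is a permutation, and the diagonal of each side of each identity in $E_2$ induces $L$. For the links this holds by Lemma 3.3. For the other identities it holds because $j_i(x,y,x)$ is stable. Neither fact uses the validity of the links in the model.

We now encode $E_2$ by Taylor's composition of terms [19]. List $E_2$ as $s_r=t_r$ for $1\le r\le N$, in common variables $x_1,\dots,x_d$. Define $S=s_1*\cdots*s_N$, in variables $x_{i_1\dots i_N}$, recursively as $s_1(S_1,\dots,S_d)$. Here $S_i$ is $s_2*\cdots*s_N$ written in the variables $x_{i\,i_2\dots i_N}$. Define $S'=t_1*\cdots*t_N$ in the same way. Let $\beta$ be the identity
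$$u_2(S)=S',$$
which holds in $V$.

Consider a model of $\alpha$ and $\beta$. Identifying all variables in $\beta$ gives $u_2L^N=L^N$. So $u_2=x$ holds, and therefore $S=S'$ holds. Substituting $x_{i_r}$ for $x_{i_1\dots i_N}$ then gives
$$L^{r-1}s_r(L^{N-r}x_1,\dots,L^{N-r}x_d)=L^{r-1}t_r(L^{N-r}x_1,\dots,L^{N-r}x_d).$$
Since $L$ is a permutation, $s_r=t_r$ holds.

Thus $\alpha$ and $\beta$ imply $u_2=x$ and $E_2$. In particular they imply the links, and hence $u_1=x$ by Lemma 5.1. Therefore the $k$ identities
$$\alpha,\qquad\beta,\qquad u_3=x,\quad\dots,\quad u_k=x$$
imply $E_1\cup E_2$ and form a basis of $V$. This proves Theorem A. ∎

## 6. Proof of Theorem B

A variety realizing a congruence-modular variety has Gumm terms. So (1) implies (2) by Theorem A, and clearly (2) implies (3).

Suppose that $U$ is not congruence-modular. For $m\ge2$, let $V_m$ be obtained from $U$ by adding unary symbols $g_1,\dots,g_m$ and the axioms $g_i(x)=g_i(y)$. By (M2),
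$$[g_i(x),g_i(y)]=[g_i(x),g_i(x)]=0.$$
So $h(V_m)\le\mu(U)$ by Lemma 2.2. We show that $\mu(V_m)\ge m$, which refutes (3).

The following lemma is essentially due to Dent, Kearnes and Szendrei [4].

**Lemma 6.1.** *There is a nontrivial simple algebra $B\in U$ with the following property. If $U$ satisfies $t(x,\dots,x;y,\dots,y)=x$, then $t^B(\bar x;\bar y)$ does not depend on $\bar y$.*

*Proof.* In the free $U$-algebra on $a,b,c,d$, consider the congruences
$$\theta=\mathrm{Cg}\big((a,b),(c,d)\big),\qquad \eta=\mathrm{Cg}\big((a,c),(b,d)\big),\qquad \gamma=\mathrm{Cg}(c,d)\vee(\theta\wedge\eta).$$
By Day's theorem [3], $(a,b)\in\gamma$ would imply congruence modularity. So $(a,b)\notin\gamma$.

Let $B_0$ be the subalgebra generated by $a,b$. For $u=u(a,b)\in B_0$, put $u'=u(c,d)$. Let $t$ be as in the statement, and let $\bar z,\bar u$ be tuples from $B_0$.

The elements $t(\bar z;\bar u)$ and $t(\bar z;\bar u')$ are $\eta$-related. By idempotence and the assumption on $t$, both are $\theta$-related to $a$. Hence
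$$t(\bar z;\bar u)\ \gamma\ t(\bar z;\bar u')\ \gamma\ t(\bar z;c,\dots,c).$$
So $B_0/\gamma$, and every quotient of it, has the required property.

Factor $B_0/\gamma$ by a congruence maximal among those separating $a$ and $b$. By idempotence, any congruence identifying the two generators is total. So the quotient is simple. ∎

Let $F$ be the free $U$-algebra on $c_1,\dots,c_m$. A unary polynomial $\tau$ of $F\times B$ acts coordinatewise, as $(\tau_F,\tau_B)$. Define
$$(e,b)\sim_i(e',b')\iff e=e',\text{ and }\tau_B(b)=\tau_B(b')\text{ for every $\tau$ with }\tau_F(e)=c_i.$$
This equivalence relation is preserved by unary polynomials, so it is a congruence.

By idempotence, each fibre $\{e\}\times B$ is a subalgebra isomorphic to $B$. Since $B$ is simple, $\sim_i$ is either equality or total on each fibre. It is equality on the fibre over $c_i$.

Fix $b_0\in B$, and expand $(F\times B)/{\sim_i}$ in two ways.

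- In $A_i'$, each $g_l$ is constant with value $(c_l,b_0)$.
- $A_i$ is the same, except that $g_i$ is a nonconstant map into the fibre over $c_i$.

Then $A_i'\in V_m$ and $A_i\notin V_m$. Both algebras project homomorphically onto $F$, which we regard as a member of $V_m$ with each $g_l$ constantly equal to $c_l$.

**Claim.** *An identity of $V_m$ fails in at most one of $A_1,\dots,A_m$.*

Suppose that $s=t$ holds in $V_m$ but fails in $A_i$ and $A_j$, where $i\ne j$. Since it holds in $A_i'$, one side, say $s$, has different values in $A_i$ and $A_i'$ under some assignment.

Replace the maximal subterms of $s$ headed by new symbols by distinct new variables. This gives a term $r$ in the signature of $U$. Each replaced subterm has the same value in $A_i$ and $A_i'$, unless it is headed by $g_i$. In that case, both of its values lie over $c_i$. Consequently $r^B$ depends on some variable $w$ that stands for a subterm headed by $g_i$. Choose distinct values $b,b'$ of $r^B$ at two tuples differing only at $w$.

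Under some assignment in $A_j$, the terms $s,t$ have distinct values. These lie over the same element $e\in F$, because $F\in V_m$. Hence $\sim_j$ is equality on the fibre over $e$. Moreover, $e$ is a value of $r^F$ at a tuple with $w=c_i$.

Since $(e,b)\not\sim_j(e,b')$, some polynomial $\tau$ satisfies $\tau_F(e)=c_j$ and $\tau_B(b)\ne\tau_B(b')$. Compose $\tau$ with $r$, and replace the constants of $\tau$ by new variables. We obtain a term $\rho(w,z_1,\dots,z_q)$ such that $\rho^B$ depends on $w$, while
$$\rho^F(c_i,e_1,\dots,e_q)=c_j\qquad\text{for some }e_1,\dots,e_q\in F.$$

Substitute $x$ for $c_j$, and $y$ for all the other generators of $F$. This gives binary terms $e_l'$ such that $U$ satisfies $\rho(y,e_1'(x,y),\dots,e_q'(x,y))=x$. By Lemma 6.1,
$$\rho\big(w,e_1'(x_1,y_1),\dots,e_q'(x_q,y_q)\big)$$
is independent of $w$ in $B$. Setting $x_l=y_l$ and using idempotence shows that $\rho^B$ is independent of $w$. This contradiction proves the claim.

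A basis of $V_m$ must exclude all $m$ algebras $A_i$. By the claim, it has at least $m$ members. This proves Theorem B. ∎

## 7. Evaluating the formula

### 7.1 Complete rewriting systems

Let $R$ be a terminating and confluent rewriting system defining $V$. Let $\Lambda^{(R)}$ be the free module with basis $(\mathbf e_\rho)_{\rho\in R}$.

A rewrite step using the rule $\rho$ has *weight* $\lambda\mathbf e_\rho$, where $\lambda$ is the product of the $f_i$ along the path from the root to the redex. Weights add along rewrite sequences. For each critical peak, extend both branches to the normal form and subtract their weights. Let $C$ be the submodule generated by these differences.

**Proposition 7.1.** $M\cong\Lambda^{(R)}/C$.

*Proof.* The argument follows Squier [16]. The map $\mathbf e_{l\to r}\mapsto[l,r]$ sends the weight of a sequence $s\to^*t$ to $[s,t]$. So it kills $C$.

Every local peak can be closed so that its two branches have equal weights modulo $C$:

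- For disjoint redexes this is clear.
- For an instance of a critical peak in a context, it follows from the definition of $C$.
- For a redex below a variable $x$ of a rule $l\to r$, the usual closing diagram has weight difference of the form $\lambda(\partial_xl-\partial_xr)\lambda'\mathbf e_\rho$, which is $0$.

By Noetherian induction, all reductions of a term $t$ to its normal form have the same weight $\nu(t)$ modulo $C$. Weights are unchanged by substitution, and are multiplied by $f_i$ inside the $i$-th argument of $f$. Hence $(s,t)\mapsto\nu(s)-\nu(t)$ is a cocycle. It sends $(l,r)$ to $\mathbf e_{l\to r}$, so by Lemma 2.2 it induces the inverse map. ∎

Setting all $f_i=1$ turns $\Lambda$ into $\mathbb Z/d$, where $d$ is the degree defined in [7]. It turns the generators of $C$, up to sign, into the columns of the matrix $D(R)$ of [7]. For finite $R$ with $d$ zero or prime, $\#R-e(R)$ is the least number of generators of the cokernel of that matrix. Thus
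$$\#R-e(R)\le h(V)\le\mu(V).$$

### 7.2 Closed formulas

Let $\Lambda^{(\Sigma)}$ be free with basis $(\mathbf e_f)_{f\in\Sigma}$. Define $\varepsilon:\Lambda^{(\Sigma)}\to\Lambda$ by $\varepsilon(\mathbf e_f)=\sum_if_i-1$.

**Proposition 7.2.** *Suppose that a unary term $e$ satisfies $f(e,\dots,e)\approx e$ for every $f\in\Sigma$.*

1. *If $e\equiv x$, so that $V$ is idempotent, then $M\cong\Lambda^{(\Sigma)}$.*
2. *If $e(x)\approx e(y)$, then $M\cong\ker\varepsilon$ and $M\oplus\Lambda\cong\Lambda^{(\Sigma)}$.*

*Proof.* Put $\nabla v=0$ for variables $v$, and $\nabla f(\bar t)=\mathbf e_f+\sum f_i\nabla t_i$. Induction gives
$$\nabla(t\sigma)=\nabla t+\sum_v\partial_vt\,\nabla(v\sigma),\qquad \varepsilon\nabla t=\sum_v\partial_vt-1.$$
So $\delta[s,t]=\nabla s-\nabla t$ defines a linear map $\delta:M\to\ker\varepsilon$.

Define $\pi:\Lambda^{(\Sigma)}\to M$ by $\pi(\mathbf e_f)=[f(e,\dots,e),e]$. Induction gives $\pi\nabla t=[t(e,\dots,e),e]$. By (M1) and (M2), $\pi\delta$ is the identity. Also,
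$$\delta\pi(\xi)=\xi+\varepsilon(\xi)\nabla e.$$

In case 1, $\nabla e=0$, so $\pi$ is an isomorphism. In case 2, the formula shows that $\delta$ maps onto $\ker\varepsilon$. Moreover $\partial_xe=0$, so $\varepsilon\nabla e=-1$ and $\varepsilon$ splits. ∎

**Corollary 7.3.** *Let $V$ have $m<\infty$ operation symbols. Suppose that it is term-equivalent to a finitely based variety of loops, or of rings that need not be associative or unital. If $V$ contains a nontrivial abelian group, respectively a nonzero ring with zero multiplication, then $\mu(V)=\max\{m-1,1\}$. Otherwise $\mu(V)=1$.*

*Proof.* The variety has a Mal'cev term, and Proposition 7.2(2) applies. The loop or ring axioms force the derivatives of the standard operations to be integers. By the chain rule, $\Lambda=\mathbb Z/d$ for some $d\ge0$. The stated condition says exactly that a nonzero $\Lambda$-module exists. If it holds, then $M\cong\Lambda^{m-1}$ and $h=m-1$. Otherwise $h=0$. ∎

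For groups and rings, this is the situation treated by Tarski and Green. For example, Moufang loops in $(\cdot,\backslash,/,1)$ and Lie rings in $(+,-,0,[\ ,\ ])$ each need exactly three axioms. Lie rings have degree $1$, so the bound of [7] does not apply to them.

**Example 7.4.** In general, $\mu$ is not determined by ranks over fields. Let $m\ge2$, and put
$$S=\mathbb Z[X_1,\dots,X_m]\big/\big(\textstyle\sum X_i^2-1\big).$$
Present the variety of $S$-modules using the $m$ operations $F_i(x,y,z,w)=x-y+z+X_iw$. Then
$$\mu=m-1\ \text{ if }m\in\{2,4,8\},\qquad \mu=m\ \text{ otherwise.}$$

To see this, note that $F_i(x,F_i(y,y,y,w),z,w)=x-y+z$. From this operation and the operations $x+X_iw$, we obtain $x+X_i^2w$, then $x+w$, and then all module operations. The variety is finitely based because $S$ is finitely presented.

The natural surjection $\Lambda\to S$ is injective by Lemma 3.2, since a module term in which $x$ has coefficient $0$ is independent of $x$. By Proposition 7.2, $M$ is the kernel of the row $(X_1,\dots,X_m)$. This is a direct summand of $S^m$ of rank $m-1$. Hence $h=m-1$ if $M$ is free, and $h=m$ otherwise.

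A basis of $M$ parallelizes the $(m-1)$-sphere, which forces $m\in\{2,4,8\}$ by the theorem of Bott–Milnor and Kervaire [2]. In those three cases, multiplying $(X_1,\dots,X_m)$ by the imaginary units of the complex numbers, quaternions or octonions gives a basis.

### 7.3 Congruence-distributive varieties

**Corollary 7.5.** *A finitely based congruence-distributive variety has $\mu=1$ if it is absorption-based, and $\mu=2$ otherwise. If it has no near-unanimity term, then $\mu=2$.*

*Proof.* Jónsson terms are Gumm terms with $p(x,y,z)\equiv z$. The proof of Lemma 3.2 then gives $1=\partial_xp=0$ in $\Lambda$. So $h=0$, and Theorem A gives the first assertion.

Suppose that $V$ is nontrivial and absorption-based. By Lemma 3.3, it has Gumm terms that all arise from one term $J$, without repeated variables, by labelling the variables of $J$ with $x,y,z$. Since the sides of each link are identical, a label never changes directly from $x$ to $z$ between consecutive Gumm terms.

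So each variable of $J$ has a label other than $x$ in $j_0$, or a label other than $z$ in $p$, or the label $y$ in some $j_i$ with $i\le n$. Accordingly, one of the laws
$$j_0(x,y,y)\approx x,\qquad p(y,y,x)\approx x,\qquad j_i(x,y,x)\approx x$$
has $y$ in that place. This says that $J$ is a cube term. A congruence-distributive variety with a cube term has a near-unanimity term [1]. ∎

### 7.4 Finite algebras

**Theorem 7.6.** *Let $A$ be a finite algebra of finite signature that generates a congruence-modular variety $V$. Then $h(V)$ is computable from the tables of $A$. In particular, if $A$ is finitely based and has a Mal'cev term, then $\mu(V)$ is computable without knowing a basis.*

*Proof.* The finitely generated free algebras of $V$ are finite and computable. By Lemma 3.2, $\Lambda$ is finite.

Identifying all variables other than $x$ does not change $\partial_x$. So $\Lambda$ is defined by the two-variable identities of $V$, and the tables of the free algebra on two generators yield a finite presentation of $\Lambda$. To compute $\Lambda$, search for a finite ring, generated by elements satisfying these relations, together with a derivation of its tables from the relations. This search terminates.

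Let $F$ be the free algebra on $x$. Choose a unary term $r_a$ representing each $a\in F$, with $r_x\equiv x$. Let $P$ be the finite free $\Lambda$-module on the symbols $\langle f,\bar a\rangle$, where $f\in\Sigma$ and $\bar a$ is a tuple of arguments from $F$. Make $F\times P$ a $\Sigma$-algebra by
$$f\big((a_1,v_1),\dots,(a_r,v_r)\big)=\Big(f(\bar a),\ \langle f,\bar a\rangle+\sum f_iv_i\Big).$$
Let $\kappa_t(\bar a)$ be the second coordinate of the value of a term $t$ at the elements $(a_i,0)$. For $s\approx t$, put $\Delta_{s,t}=\kappa_s-\kappa_t$. Let $P_0$ be the submodule generated by all elements
$$\kappa_{r_a}(x)\qquad\text{and}\qquad\Delta_{s,t}(\bar a)-\Delta_{s,t}(x,\dots,x).$$

We claim that $M\cong P/P_0$. Define $\phi:P\to M$ by $\phi\langle f,\bar a\rangle=[f(r_{a_1},\dots,r_{a_r}),r_{f(\bar a)}]$. Induction gives
$$\phi\,\kappa_t(\bar a)=[t(r_{a_1},r_{a_2},\dots),\,r_{t(\bar a)}].$$
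Hence $\phi\,\Delta_{s,t}(\bar a)=[s,t]$, and $\phi$ kills $P_0$.

Conversely, $(s,t)\mapsto\Delta_{s,t}(x,\dots,x)$ satisfies (M1) and (M3). It satisfies (M2) modulo $P_0$, because $\Delta_{s\sigma,t\sigma}(x,\dots,x)=\Delta_{s,t}(\bar a)$ when $a_i$ is the diagonal of $x_i\sigma$. So it induces $\psi:M\to P/P_0$ with $\phi\psi=1$. Also $\psi\phi=1$, since every $\kappa_{r_a}(x)$ lies in $P_0$. This proves the claim.

It remains to compute $P_0$. Identifying variables that receive the same value in $\bar a$, we need only consider terms in variables $(y_a)_{a\in F}$, with the assignment $y_a\mapsto a$. For such a term, record three values:

- its value in the free algebra on the $y_a$;
- its value in $F\times P$ at $y_a\mapsto(a,0)$;
- its value in $F\times P$ at $y_a\mapsto(x,0)$.

These triples form a subalgebra, with known generators, of a finite algebra. So they can be listed. The pairs of triples with equal first entry yield all the remaining generators of $P_0$. Thus $M$ is a computable finite module, and $h(V)$ can be found by exhaustive search. ∎
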